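# Exact Reduction of Three-Generation Neutrino Oscillation in Arbitrary Matter to Two-Generation Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

Takamura and Kimura approximated the three-generation oscillation probabilities in matter by two-generation amplitudes, assuming $\theta_{23}=45^\circ$ and a symmetric density profile. We show that the second assumption is unnecessary, whereas no formula built from their amplitudes can dispense with the first. We then write the three-generation amplitude exactly as a product of two-generation amplitudes. The product holds in all channels for any $\theta_{23}$ and any profile, is unitary after any number of factors, and converges without a smallness condition. With $\alpha=\Delta m^2_{21}/\Delta m^2_{31}$ and $s_{13}=\sin\theta_{13}$, the errors after three, four and five factors are $O(\alpha^2s_{13})$, $O(\alpha^3s_{13}^2)$ and $O(\alpha^5s_{13}^3)$, with explicit constants. For the measured parameters and any monotonic profile, ten factors give every probability to within $4\times10^{-7}$, at every energy and baseline length. A variant that requires only ordinary integrals converges for any number of generations.

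## 1. Introduction

Solar, reactor, atmospheric and accelerator experiments have fixed four of the oscillation parameters to a few percent [2]:

$$
\Delta m^2_{21}\simeq7.5\times10^{-5}\,{\rm eV}^2,\quad |\Delta m^2_{31}|\simeq2.5\times10^{-3}\,{\rm eV}^2,\quad s_{12}^2\simeq0.31,\quad s_{13}^2\simeq0.022. \tag{1.1}
$$

Here $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The CP phase $\delta$ and the deviation of $\theta_{23}$ from $45^\circ$ are being measured with neutrinos that cross the earth. Analytic descriptions of these measurements rest on the two small parameters

$$
|\alpha|\simeq0.03,\qquad s_{13}\simeq0.15. \tag{1.2}
$$

Takamura and Kimura [1] showed that the second order expansion in these parameters [3] fails near the MSW resonances. They proposed instead to keep exactly the two-generation amplitudes that arise at $s_{13}=0$ and at $\alpha=0$. This gave formulas in all channels for $\theta_{23}=45^\circ$ and symmetric matter, and they left the removal of these two conditions as open problems.

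Let us recall the other approaches. In constant density, successive rotations of the Hamiltonian give very accurate formulas [4]. Denton, Parke and Zhang [5] found by order counting that the order of the error then grows as the Fibonacci sequence. These rotations diagonalize the Hamiltonian at one density, and do not describe the transitions caused by a change of density.

In varying density, the factorization of the evolution into a low and a high resonance is a standard leading approximation [6, 7]. Its corrections were estimated in [8], and the loss of phase information in it was pointed out in [7]. The approximation by solar and atmospheric amplitudes in the earth was examined in [9]. Formulas for sub-GeV neutrinos, in which the variation of $\theta_{13}$ in matter is neglected, were given in [10]. For high precision one uses numerical methods based on thin layers [11] or on the Magnus expansion [12]. To our knowledge, no reduction to two generations has been shown to converge to the exact amplitude in arbitrary matter, or has come with an error bound uniform in energy and baseline length.

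This paper gives such a reduction. Section 2 settles the two problems of [1] within the class of formulas considered there. Section 3 constructs the exact product, and section 4 derives the probabilities. Section 5 makes the error bound uniform. Section 6 replaces the two-generation equations by integrals and compares the result with other expansions.

Two ideas are taken from earlier work. The cyclic elimination of couplings, with its Fibonacci pattern, comes from Jacobi's method as used in [5]. The repeated use of the interaction picture, controlled by integrating a one-step inequality, comes from the Fer expansion [13].

## 2. Scope of the Low and High Energy Amplitudes

In this section, we determine when the amplitudes used in [1] suffice to describe the CP dependence.

### 2.1 Notation

Let $\Delta_{ij}=\Delta m^2_{ij}/2E$, and let $a(t)=\sqrt2G_FN_e(t)$ be integrable on $0\le t\le L$. With the standard rotations $O_{ij}$ and $\Gamma={\rm diag}(1,1,e^{i\delta})$, the flavor Hamiltonian is $T\hat HT^\dagger$, where $T=O_{23}\Gamma O_{13}$ and

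$$
\hat H=\begin{pmatrix}
\Delta_{21}s_{12}^2+ac_{13}^2&\Delta_{21}s_{12}c_{12}&as_{13}c_{13}\\
\Delta_{21}s_{12}c_{12}&\Delta_{21}c_{12}^2&0\\
as_{13}c_{13}&0&\Delta_{31}+as_{13}^2
\end{pmatrix}. \tag{2.1}
$$

Let $\hat S$ be the amplitude generated by $\hat H$. We put

$$
S'=O_{13}\hat SO_{13}^T,\qquad S=T\hat ST^\dagger,\qquad P(\nu_\beta\to\nu_\gamma)=|S_{\gamma\beta}|^2. \tag{2.2}
$$

For antineutrinos, $a$ and $\delta$ change sign.

The amplitudes $S^\ell$, $S^h$ and $S^d$ of [1] are the values of $S'$ at $s_{13}=0$, at $\alpha=0$, and at $\alpha=s_{13}=0$. Analyticity in the small parameters and parity in $s_{13}$ give [1]

$$
\begin{aligned}
&S'_{\mu e}=S^\ell_{\mu e}+O(\alpha s_{13}^2),\qquad S'_{\tau e}=S^h_{\tau e}+O(\alpha s_{13}),\qquad S'_{\mu\tau}=O(\alpha s_{13}),\\
&S'_{\mu\mu}=S^\ell_{\mu\mu}+O(\alpha s_{13}^2),\qquad S'_{\tau\tau}=S^h_{\tau\tau}+O(\alpha s_{13}^2),
\end{aligned}\tag{2.3}
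$$

with $S^\ell_{\mu e}=O(\alpha)$ and $S^h_{\tau e}=O(s_{13})$. The transposed elements behave in the same way. In this section, $\doteq$ means equality up to $O(\alpha^2s_{13})+O(\alpha s_{13}^2)$.

### 2.2 Asymmetric Matter at Maximal Mixing

From (2.2) and (2.3), we have for any profile

$$
\begin{aligned}
P(\nu_e\to\nu_e)&\doteq1-|S^\ell_{\mu e}|^2-|S^h_{\tau e}|^2,\\
P(\nu_e\to\nu_\mu)&\doteq|c_{23}S^\ell_{\mu e}+s_{23}e^{i\delta}S^h_{\tau e}|^2,\\
P(\nu_\mu\to\nu_e)&\doteq|c_{23}S^\ell_{e\mu}+s_{23}e^{-i\delta}S^h_{e\tau}|^2 .
\end{aligned}\tag{2.4}
$$

The rows and columns of the probability matrix sum to one. Hence only $P(\nu_\mu\to\nu_\mu)$ remains to be found, and its amplitude is

$$
S_{\mu\mu}=c_{23}^2S'_{\mu\mu}+s_{23}^2S'_{\tau\tau}+s_{23}c_{23}\left(e^{-i\delta}S'_{\mu\tau}+e^{i\delta}S'_{\tau\mu}\right). \tag{2.5}
$$

At zeroth order, $S'_{\mu\mu}=1$ and $S'_{\tau\tau}=e^{-i\chi}$, where $\chi=\Delta_{31}L$. For $\theta_{23}=45^\circ$, the $\delta$ dependent part of $|S_{\mu\mu}|^2$ is therefore, to our accuracy,

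$$
\tfrac12{\rm Re}\left[(1+e^{-i\chi})e^{-i\delta}\left(e^{i\chi}S'_{\mu\tau}+S'^*_{\tau\mu}\right)\right].
$$

The orthogonality of the $\mu$ and $\tau$ rows of $S'$ gives $e^{i\chi}S'_{\mu\tau}+S'^*_{\tau\mu}\doteq-S^\ell_{\mu e}S^{h*}_{\tau e}$. Thus

$$
P(\nu_\mu\to\nu_\mu)\doteq\tfrac14|S^\ell_{\mu\mu}+S^h_{\tau\tau}|^2-\tfrac12{\rm Re}\left[(1+e^{-i\chi})e^{-i\delta}S^\ell_{\mu e}S^{h*}_{\tau e}\right]. \tag{2.6}
$$

No symmetry of the profile has been used. The T violation that asymmetric matter induces in this channel is discussed in [14].

### 2.3 Obstruction at Non-maximal Mixing

Next, we construct two symmetric profiles with the same $S^\ell$, $S^h$ and $S^d$ but different probabilities.

Take $\Delta_{31}>0$ and two kinds of layers:

- Layer A has $a=4\Delta_{31}$. Its length $L_A$ is exactly one oscillation length of the 1-2 problem at $s_{13}=0$. This length is analytic in $\alpha$ and equals $\pi/2\Delta_{31}$ at $\alpha=0$.
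- Layer B is vacuum, with $L_B=2\pi/\Delta_{31}$.

In layer A, the $e\mu$ block of $S^\ell$ is proportional to the identity. In layer B, $S^h$ is the identity. Hence $S^\ell$, $S^h$ and $S^d$ do not depend on the order of the layers, and they coincide exactly for the profiles ABBA and BAAB.

The difference $\Delta S'=S'({\rm ABBA})-S'({\rm BAAB})$ then has diagonal elements $\Delta S'_{\mu\mu}\doteq\Delta S'_{\tau\tau}\doteq0$. In $S'_{\mu\tau}=c_{13}\hat S_{23}-s_{13}\hat S_{21}$, the second term is the same for both profiles to our accuracy. For the first term, (2.1) gives

$$
\hat S_{23}\doteq-\Delta_{21}s_{12}c_{12}s_{13}\int_0^L\!ds\,a(s)e^{i\Phi(s)-i\Delta_{31}s}\int_s^L\!dt\,e^{-i\Phi(t)},\qquad\Phi(t)=\int_0^ta. \tag{2.7}
$$

Here $L_A$ may be evaluated at $\alpha=0$, so that $\Phi$ grows by $2\pi$ in each A layer.

Let $s$ lie at depth $\sigma$ in an A layer that has $j$ layers of type A before it and $l$ layers of type B after it. Then $e^{-i\Delta_{31}s}=(-i)^je^{-i\Delta_{31}\sigma}$, and the inner integral is $\int_\sigma^{L_A}e^{-iat}dt+lL_B$. The first of these two terms gives the same total for both profiles. The second contributes to the double integral

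$$
(-i)^j\,lL_B\int_0^{L_A}4\Delta_{31}e^{3i\Delta_{31}\sigma}d\sigma=\tfrac43(i-1)(-i)^j\,lL_B .
$$

The sum of $(-i)^jl$ over the A layers is $2$ for ABBA and $1-i$ for BAAB. Since $(i-1)(1+i)=-2$, we find

$$
\Delta S'_{\mu\tau}\doteq\frac{8\pi}{3}\alpha s_{13}\sin2\theta_{12}.
$$

Both profiles are symmetric, so $S'_{\tau\mu}=S'_{\mu\tau}$. At zeroth order $\chi=5\pi$, and (2.5) equals $\cos2\theta_{23}$. We obtain

$$
\Delta P(\nu_\mu\to\nu_\mu)\doteq\frac{8\pi}{3}\alpha s_{13}\sin2\theta_{12}\sin4\theta_{23}\cos\delta. \tag{2.8}
$$

Any function of $S^\ell$, $S^h$, $S^d$, $L$, $E$ and the vacuum parameters is wrong by at least half of this amount on one of the two profiles.

**Result 1.** Let $0<\theta_{12},\theta_{23}<90^\circ$. The amplitudes $S^\ell$, $S^h$ and $S^d$ determine all probabilities through order $\alpha s_{13}$, for all profiles and all $\delta$, if and only if $\theta_{23}=45^\circ$. The same is true if only symmetric profiles are admitted.

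## 3. Product of Two-Generation Amplitudes

In this section, we construct the amplitudes that are missing from [1]. Since two different bases will be needed, we treat an arbitrary integrable Hermitian $3\times3$ Hamiltonian $G(t)$, with amplitude $S_G(t)$.

### 3.1 Construction of the Factors

We first remove the diagonal elements. Put $\phi_j(t)=\int_0^tG_{jj}$ and $D={\rm diag}(e^{-i\phi_j})$. The remaining Hamiltonian $G_0=D^\dagger(G-{\rm diag}\,G)D$ has the three couplings

$$
k_1=G_{13}e^{i(\phi_1-\phi_3)},\qquad m_1=G_{21}e^{i(\phi_2-\phi_1)},\qquad z=G_{23}e^{i(\phi_2-\phi_3)}. \tag{3.1}
$$

Let $i_1,i_2,i_3,i_4,\ldots$ be the periodic sequence $3,1,2,3,\ldots$. At step $n$, we take from $G_{n-1}$ the coupling of the pair $(i_n,i_{n+1})$,

$$
K_n=k_n|i_{n+1}\rangle\langle i_n|+{\rm h.c.},
$$

and solve this two-generation problem exactly. Its amplitude $U_n$ leaves the third state fixed. On the ordered pair, it is

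$$
U_n=\begin{pmatrix}p_n&-q_n^*\\q_n&p_n^*\end{pmatrix},\qquad i\dot p_n=k_n^*q_n,\quad i\dot q_n=k_np_n,\quad p_n(0)=1,\quad q_n(0)=0. \tag{3.2}
$$

We then define $G_n=U_n^\dagger(G_{n-1}-K_n)U_n$. Each step is a change to an interaction picture, so that

$$
S_G=D\,U_1U_2\cdots U_n\,W_n,\qquad i\dot W_n=G_nW_n,\qquad W_n(0)=1. \tag{3.3}
$$

The recursion closes on two functions. For $n=1$, we have $G_0-K_1=|2\rangle(m_1\langle1|+z\langle3|)+{\rm h.c.}$, and $U_1$ fixes $|2\rangle$. Hence

$$
G_{n-1}=K_n+\big(m_n|i_{n+2}\rangle\langle i_{n+1}|+{\rm h.c.}\big) \tag{3.4}
$$

holds for $n=2$, with

$$
k_2=m_1p_1^*-zq_1^*,\qquad m_2=(m_1q_1+zp_1)^*. \tag{3.5}
$$

Suppose that (3.4) holds for some $n\ge2$. Since $U_n$ fixes $|i_{n+2}\rangle$,

$$
G_n=m_n|i_{n+2}\rangle\big(p_n^*\langle i_{n+1}|+q_n\langle i_n|\big)+{\rm h.c.}
$$

As $i_{n+3}=i_n$, this is again of the form (3.4), with

$$
k_{n+1}=m_np_n^*,\qquad m_{n+1}=(m_nq_n)^*\qquad(n\ge2). \tag{3.6}
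$$

No energy denominator occurs, so the resonances need no special treatment.

### 3.2 Bound on the Remainder

Let $\|\cdot\|$ be the operator norm, and put

$$
r_n(t)=\|G_n(t)\|,\qquad R_n(t)=\int_0^tr_n,\qquad\varepsilon_n=\|S_G-DU_1\cdots U_n\|_{t=L}.
$$

All the factors in (3.3) are unitary, and therefore

$$
\varepsilon_n=\|W_n(L)-1\|\le R_n(L). \tag{3.7}
$$

For $n\ge1$, the matrix $G_n$ couples one state to the other two, so $r_n^2=|k_{n+1}|^2+|m_{n+1}|^2$. Eqs. (3.5) and (3.6) give

$$
r_1=\sqrt{|G_{21}|^2+|G_{23}|^2},\qquad r_n=|m_n|\quad(n\ge2).
$$

From (3.2), we have $|q_n(t)|\le\min(1,\int_0^t|k_n|)$. Since $|k_n|\le r_{n-1}$ for $n\ge2$, it follows that

$$
r_2\le\kappa r_1,\qquad r_{n+1}\le r_n\min(1,R_{n-1})\quad(n\ge2). \tag{3.8}
$$

Here $\kappa=1$ is always allowed. If $G_{23}=0$, then $r_2=r_1|q_1|$, and we may take $\kappa=\min(1,\int_0^L|G_{13}|)$.

Let $F_n$ be the Fibonacci numbers, with $F_0=0$ and $F_1=F_2=1$. Define

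$$
d_1=d_2=1,\qquad d_{n+1}=\frac{F_{n+1}}{F_n}d_nd_{n-1},
$$

so that $d_3,\ldots,d_7=2,\,3,\,10,\,48,\,780$. We claim that, at every $t$,

$$
r_n\le\kappa^{F_{n-1}}\frac{F_n}{d_n}\,r_1R_1^{F_n-1},\qquad R_n\le\kappa^{F_{n-1}}\frac{R_1^{F_n}}{d_n}. \tag{3.9}
$$

The second inequality is the integral of the first, because $\dot R_1=r_1$. The first holds for $n=1,2$. If it holds up to $n\ge2$, then

$$
r_{n+1}\le r_nR_{n-1}\le\kappa^{F_{n-1}+F_{n-2}}\frac{F_n}{d_nd_{n-1}}\,r_1R_1^{F_n+F_{n-1}-1},
$$

which is the claim for $n+1$.

### 3.3 Convergence without a Small Parameter

Put $\eta=R_1(L)$. The bound (3.9) is useful for small $\eta$, but the product converges for every $\eta$.

Indeed, (3.8) implies $r_n\le r_{n-1}$, and hence $r_{n+1}\le r_{n-1}\min(1,R_{n-1})$. Integration gives

$$
R_{n+1}\le g(R_{n-1}),\qquad g(x)=\begin{cases}x^2/2,&x\le1,\\x-1/2,&x\ge1.\end{cases} \tag{3.10}
$$

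Thus $R_{2s+1}(L)\le1$ for $s=\lceil2\eta\rceil$. The shifted sequence $r_{2s+n}$ satisfies (3.8) with $\kappa=1$, so (3.9) gives $R_{2s+n}(L)\le1/d_n$. Finally, $d_{n+1}\ge d_nd_{n-1}$ implies $d_n\ge2^{F_{n-2}}$ for $n\ge2$.

The error of the amplitude also controls the probabilities. For unit vectors $\psi,\psi'$ and a projector $\Pi$,

$$
|\langle\psi|\Pi|\psi\rangle-\langle\psi'|\Pi|\psi'\rangle|\le2\,\|\Pi-\tfrac12\|\,\|\psi-\psi'\|=\|\psi-\psi'\|.
$$

We have obtained the main result of this paper.

**Result 2.** For every integrable Hermitian $3\times3$ Hamiltonian,

$$
S_G=D\,U_1U_2U_3\cdots, \tag{3.11}
$$

with the two-generation amplitudes defined by (3.1), (3.2), (3.5) and (3.6). Truncation after $n$ factors preserves unitarity and changes each probability by at most $\varepsilon_n$, where

$$
\varepsilon_n\le\frac{\kappa^{F_{n-1}}\eta^{F_n}}{d_n},\qquad\eta=\int_0^L\sqrt{|G_{21}|^2+|G_{23}|^2}\,dt. \tag{3.12}
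$$

Whatever the size of $\eta$, we also have $\varepsilon_{2\lceil2\eta\rceil+n}\le2^{-F_{n-2}}$ for $n\ge2$.

## 4. Formulas for Oscillation Probabilities

In this section, we apply Result 2 to $G=\hat H$.

### 4.1 Formulas in All Channels

For (2.1) we have $z=0$ and $\phi_j=\int_0^t\hat H_{jj}$. With $m_1=\Delta_{21}s_{12}c_{12}e^{i(\phi_2-\phi_1)}$, the first three couplings are

$$
k_1=as_{13}c_{13}e^{i(\phi_1-\phi_3)},\qquad k_2=m_1p_1^*,\qquad k_3=(m_1q_1p_2)^*. \tag{4.1}
$$

The factor $U_1$ solves the high energy problem, with $\Delta_{31}$ replaced by $\Delta_{31}-s_{12}^2\Delta_{21}$. The factor $U_2$ solves a low energy problem whose coupling is weighted by the survival amplitude of the first. The factor $U_3$ has no counterpart in [1], and it carries the information shown to be missing in section 2.3.

The probabilities in all nine channels are

$$
P_n(\nu_\beta\to\nu_\gamma)=\Big|\sum_{j,l}T_{\gamma j}\,e^{-i\phi_j}(U_1\cdots U_n)_{jl}\,T^*_{\beta l}\Big|^2, \tag{4.2}
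$$

evaluated at $t=L$. The parameters $\theta_{23}$ and $\delta$ enter only through

$$
T=\begin{pmatrix}c_{13}&0&s_{13}\\-s_{23}s_{13}e^{i\delta}&c_{23}&s_{23}c_{13}e^{i\delta}\\-c_{23}s_{13}e^{i\delta}&-s_{23}&c_{23}c_{13}e^{i\delta}\end{pmatrix}.
$$

For three factors, the product is

$$
U_1U_2U_3=\begin{pmatrix}
p_1^*p_2&q_1q_3-p_1^*q_2^*p_3&q_1p_3^*+p_1^*q_2^*q_3^*\\
q_2&p_2^*p_3&-p_2^*q_3^*\\
-q_1^*p_2&p_1q_3+q_1^*q_2^*p_3&p_1p_3^*-q_1^*q_2^*q_3^*
\end{pmatrix}. \tag{4.3}
$$

At lowest order, its 23 element is $-\int_0^Ldt\,m_1(t)\int_0^tk_1$, in agreement with (2.7).

### 4.2 Accuracy

The parameters in (3.12) are now

$$
\eta=s_{12}c_{12}\Delta_{21}L,\qquad\kappa=\min\Big(1,\ s_{13}c_{13}\int_0^L|a|\,dt\Big). \tag{4.4}
$$

For any profile and any $\theta_{23}$, we obtain

$$
|P-P_3|\le\frac{\kappa\eta^2}{2},\qquad|P-P_4|\le\frac{\kappa^2\eta^3}{3},\qquad|P-P_5|\le\frac{\kappa^3\eta^5}{10}. \tag{4.5}
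$$

The same bounds hold for the amplitudes. They are of order $\alpha^2s_{13}$, $\alpha^3s_{13}^2$ and $\alpha^5s_{13}^3$, whereas the amplitude of [1] has an error of order $\alpha s_{13}$.

In particular, $P_4$ reproduces every term $\alpha^js_{13}^l$ with $j\le2$ or $l\le1$. It therefore contains the double expansion through fourth order. It also contains both the first order expansion in $\alpha$ alone and that in $s_{13}$ alone [3].

## 5. Formulas Uniform in Energy and Baseline Length

The parameter $\eta$ in (4.4) grows with $L/E$. In this section, we remove this growth by applying Result 2 in the basis of matter eigenstates. We assume

$$
0<|\alpha|\le1/30,\qquad0<s_{13}\le0.16,\qquad0<\theta_{12}<90^\circ, \tag{5.1}
$$

which covers (1.1) for both mass orderings.

### 5.1 Choice of the Spectator State

Let $a(t)$ have a fixed sign and be piecewise continuously differentiable, with finitely many jumps. We complete its graph by vertical lines at the jumps, and suppose that it consists of $M$ arcs on each of which $a$ is monotonic. We parametrize the completed graph as $(t(\sigma),a(\sigma))$, with $t$ constant during a jump.

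The eigenvalues of $\hat H$ are simple. We can thus write $\hat H=V\Lambda V^T$, with $\Lambda(a)$ diagonal and $V(a)$ real orthogonal and smooth in $a$. In this basis, the evolution in $\sigma$ is generated by

$$
G=\frac{dt}{d\sigma}\Lambda-i\frac{da}{d\sigma}V^T\frac{dV}{da}. \tag{5.2}
$$

We are free to choose which eigenvector $v(a)$ is placed in the second column of $V$, and we call it the spectator. Since $V^TdV/da$ is antisymmetric, (3.12) becomes

$$
\eta=\int\Big\|\frac{dv}{da}\Big\|\,|da|. \tag{5.3}
$$

This is the length of the curve traced by $v$. It does not depend on how fast the density changes.

We cut each arc at $|a|=0.3|\Delta_{31}|$, if it crosses this value. Below the cut, the spectator is the state that equals $\nu_3$ in vacuum. Above the cut, it is the state whose eigenvalue lies between $0$ and $\Delta_{21}$. Appendix A proves that the whole curve has length at most $0.072$ in either range. Since $a$ is monotonic, $\eta\le0.072$ on each of the at most $2M$ segments.

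### 5.2 Uniform Error Bound

On a segment running from $a_{\rm in}$ to $a_{\rm out}$, we use

$$
\hat S_{\rm segment}\simeq V(a_{\rm out})\,D\,U_1\cdots U_n\,V(a_{\rm in})^T, \tag{5.4}
$$

with the factors constructed from (5.2). We then multiply the segments in order. The error of a product of unitary matrices is at most the sum of the errors of its factors, which gives the following result.

**Result 3.** Assume (5.1), and let the profile consist of $M$ monotonic arcs. Eq. (5.4) uses at most $2Mn$ two-generation amplitudes and gives every probability with an error of at most

$$
2M\,\frac{(0.072)^{F_n}}{d_n}. \tag{5.5}
$$

This holds for all $E$, $L$, $\theta_{23}$ and $\delta$, for any range of density, for both mass orderings, and for neutrinos and antineutrinos. No adiabaticity is assumed.

An outward path through a star of decreasing density has $M=1$. In an earth model whose electron density increases with depth, such as that of [10], every trajectory has $M\le2$. This includes the asymmetry due to the atmosphere and to the depth of the detector.

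Table 1 evaluates the bounds. Its first two rows use (1.1), (3.12) and (4.4), with $Y_e=1/2$. The entries are proven upper bounds, rounded upward, and do not come from a simulation.

| Setting | $n=3$ | $n=4$ | $n=5$ | $n=6$ |
|---|---|---|---|---|
| $L=1300$ km, $E\ge1$ GeV, $\rho\le3\,{\rm g/cm^3}$ ($\eta\le0.115$, $\kappa\le0.111$) | $7.4\times10^{-4}$ | $6.3\times10^{-6}$ | $2.8\times10^{-9}$ | $1.1\times10^{-14}$ |
| $L=6000$ km, $E\ge5$ GeV, any profile ($\eta\le0.106$, $\kappa\le1$) | $5.7\times10^{-3}$ | $4.0\times10^{-4}$ | $1.4\times10^{-6}$ | $3.4\times10^{-10}$ |
| Any $E$ and $L$, per monotonic arc, with $2n$ factors | $5.2\times10^{-3}$ | $2.5\times10^{-4}$ | $3.9\times10^{-7}$ | $3.1\times10^{-11}$ |

*Table 1: Upper bounds on the error of any oscillation probability.*

## 6. Reduction to Ordinary Integrals

So far, as in [1], two-generation amplitudes have been the building blocks. In this section, we show that the same mechanism also gives a product in which no differential equation has to be solved.

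### 6.1 Product of Elementary Rotations

Let $G_0(t)$ be any integrable Hermitian $N\times N$ matrix, with $N\ge2$. We take it to be traceless, which changes only an overall phase. Write $|X|=({\rm tr}X^2)^{1/2}$.

Let $Q_1,\ldots,Q_J$, with $J=N^2-1$, be the generalized Gell-Mann matrices normalized by ${\rm tr}\,Q_jQ_l=\delta_{jl}$. We continue this list periodically and define

$$
\vartheta_n(t)=\int_0^t{\rm tr}(Q_nG_{n-1}),\qquad G_n=e^{i\vartheta_nQ_n}\big(G_{n-1}-\dot\vartheta_nQ_n\big)e^{-i\vartheta_nQ_n}. \tag{6.1}
$$

Each $e^{-i\vartheta_nQ_n}$ is a rotation of two states or a diagonal phase matrix. As in (3.3) and (3.7), the product $e^{-i\vartheta_1Q_1}\cdots e^{-i\vartheta_nQ_n}$ differs from the exact amplitude by at most $\int_0^L|G_n|$.

Each step removes an orthogonal component, so $|G_n|^2=|G_{n-1}|^2-\dot\vartheta_n^2$. Consequently $|G_n|\le|G_0|$ and $\sum_n\dot\vartheta_n^2\le|G_0|^2$. The Cauchy–Schwarz inequality then gives

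$$
\sum_{n=1}^J|\vartheta_n(t)|\le\sqrt J\int_0^t|G_0|. \tag{6.2}
$$

Let $\Pi_n$ be the projection on $Q_n$, and write $G_n=(1-\Pi_n)G_{n-1}+E_n$. Any two eigenvalues of $Q_n$ differ by at most $\sqrt2$. Evaluating the conjugation in the eigenbasis of $Q_n$, we find $|E_n|\le\sqrt2\,|\vartheta_n|\,|G_0|$.

Since $(1-\Pi_J)\cdots(1-\Pi_1)G_0=0$, one full cycle gives $|G_J|\le\sum_{n=1}^J|E_n|$. Together with (6.2) and $|G_J|\le|G_0|$, this yields

$$
|G_J(t)|\le|G_0(t)|\,\min\Big(1,\sqrt{2J}\int_0^t|G_0|\Big). \tag{6.3}
$$

The same inequality holds for every later cycle. Hence $x_s=\sqrt{2J}\int_0^L|G_{sJ}|$ obeys $x_{s+1}\le g(x_s)$, with $g$ as in (3.10). After $\lceil2x_0\rceil$ cycles we have $x_s\le1$. After $j$ further cycles we have $x_s\le2\cdot2^{-2^j}$. Since $\sqrt{2J}>2$, we obtain the following result.

**Result 4.** For every integrable traceless Hermitian $G_0$, the product $e^{-i\vartheta_1Q_1}e^{-i\vartheta_2Q_2}\cdots$ converges to the exact amplitude. After $\lceil2x_0\rceil+j$ cycles, its error is at most $2^{-2^j}$.

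For $N=2$, this expresses each factor of (3.11) by ordinary integrals. For $N\ge3$, it also covers non-standard interactions and sterile neutrinos.

### 6.2 Discussion

Let us compare these results with the closest earlier ones.

The rotation angles in [5] are determined by ratios of couplings to level spacings. The order counting therefore needs a separate argument where two levels approach each other. In (3.6), the role of the angle is taken by the transition amplitude $q_n$, which is bounded both by one and by the integrated coupling. For this reason the Fibonacci law becomes an inequality that holds at the resonances and in varying matter.

The usual factorization into two resonances [6, 7] corresponds to $n=1$ in (5.4). Result 3 bounds its error and corrects it to any order, including the phases.

Convergence of the Magnus expansion is guaranteed for $\int\|G_0\|<\pi$, and this constant cannot be improved in general (see [16]). For the Fer expansion, the guaranteed range was recently extended from $2$ [13] to about $2.6058$ [15], and to about $6.2106$ for two levels [16]. Results 2 and 4 have no such threshold, because their steps never increase the norm of the remainder. The older expansions can be applied on long paths by subdivision, but every subinterval must then be refined to improve the accuracy. In Result 4, the number of factors due to the length and the number due to the accuracy add.

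## 7. Summary

We have studied the reduction of three-generation oscillation in matter to two-generation problems, with the following results.

1. At $\theta_{23}=45^\circ$, the amplitudes of Takamura and Kimura give all channels in asymmetric matter as well. At non-maximal mixing, they do not determine the leading CP dependence, even in symmetric matter.
2. The three-generation amplitude is exactly a product of two-generation amplitudes. This product converges for every profile, and its error obeys (3.12).
3. In the basis of matter eigenstates, the error is bounded independently of energy, baseline length and density. Ten factors per monotonic arc give an error below $4\times10^{-7}$ per arc.
4. A product of elementary rotations, whose angles are ordinary integrals, converges doubly exponentially for any number of generations.

Two questions remain. First, the bound (5.5) grows with $M$. For turbulent media, a sharper bound would have to use cancellations between oscillating phases, which we have not exploited. Second, each factor requires the preceding ones along the whole path. We have not examined whether this can be done faster than the numerical methods of [11, 12].

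## Appendix A. Length of the Spectator Curves

In this appendix, we prove the bound $0.072$ used in section 5, under the conditions (5.1).

### A.1 Eigenvalues and Eigenvectors

Dividing (2.1) by $\Delta_{31}$, of either sign, gives

$$
h=h_0+b\,uu^T,\qquad b=a/\Delta_{31},\qquad u=(c_{13},0,s_{13})^T,
$$

where $h_0$ has eigenvalues $0$, $\alpha$ and $1$. For $b\ne0$, the eigenvalues of $h$ are the roots of

$$
\frac1b=c_{13}^2\Big(\frac{c_{12}^2}{\lambda}+\frac{s_{12}^2}{\lambda-\alpha}\Big)+\frac{s_{13}^2}{\lambda-1}. \tag{A.1}
$$

The right side decreases strictly between its poles. The three roots are therefore distinct, and exactly one lies between $0$ and $\alpha$.

Let $v$ be a real unit eigenvector with eigenvalue $\lambda$, and put $w=u^Tv$. Differentiation of the eigenvalue equation gives

$$
\frac{dv}{db}=-w\,Zu, \tag{A.2}
$$

where $Z$ is the inverse of $h-\lambda$ on the plane orthogonal to $v$, and $Zv=0$.

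### A.2 The Range $|b|\le0.3$

Here the spectator belongs to the largest eigenvalue of $h$. The term $b\,uu^T$ moves all eigenvalues in the same direction, each by at most $|b|$. The distance to the other eigenvalues is thus at least $29/30-|b|$.

Let $y$ be the length of the curve, measured from $b=0$. Since $|w|=s_{13}$ at $b=0$, we have $|w|\le s_{13}+y$. Eq. (A.2) gives

$$
\frac{dy}{d|b|}\le\frac{s_{13}+y}{29/30-|b|}.
$$

Integrating up to $|b|=0.3$, we find $s_{13}+y\le\frac{29}{20}s_{13}$. Hence $y\le0.45\,s_{13}\le0.072$.

### A.3 The Range $|b|\ge0.3$

Here $\lambda$ lies in the interval $I$ between $0$ and $\alpha$. We bound $\|Z\|$, $\|Zu\|$ and $|w|$ in turn.

Suppose that another root $\lambda'$ lies within a distance $1/4$ of $I$. Then $\lambda'$ and $\lambda'-\alpha$ have the same sign and have modulus at most $17/60$. The modulus of the right side of (A.1) is then at least

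$$
0.9744\cdot\frac{60}{17}-0.0256\cdot\frac{60}{43}>3.4.
$$

This contradicts $1/|b|\le10/3$. Hence $\|Z\|\le4$.

Next, let $e_1=(1,0,0)^T$. We have $bc_{13}u=(h-\lambda)e_1-(h_0-\lambda)e_1$. The vector $e_1$ lies in the plane on which $h_0$ has eigenvalues $0$ and $\alpha$, so $\|(h_0-\lambda)e_1\|\le|\alpha|$. Since $Z(h-\lambda)$ is an orthogonal projector,

$$
\|Zu\|\le\frac{1+4|\alpha|}{c_{13}|b|}\le\frac{1.15}{|b|}. \tag{A.3}
$$

Finally, the third row of $(h-\lambda)v=0$ reads $(1-\lambda)v_3+bs_{13}w=0$. Together with $w=c_{13}v_1+s_{13}v_3$, it gives $c_{13}v_1=w[1+bs_{13}^2/(1-\lambda)]$. The first row then becomes

$$
w\Big[bc_{13}^2+(\alpha s_{12}^2-\lambda)\Big(1+\frac{bs_{13}^2}{1-\lambda}\Big)\Big]=-\alpha s_{12}c_{12}c_{13}v_2 .
$$

We have $|\alpha s_{12}^2-\lambda|\le1/30$ and $1-\lambda\ge29/30$. The modulus of the bracket is therefore at least

$$
\Big(c_{13}^2-\frac{s_{13}^2}{29}\Big)|b|-\frac1{30}\ge0.97|b|-\frac1{30}.
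$$

The right side of the equation has modulus at most $1/60$, so $|w|\le1/(58.2|b|-2)$. By (A.2) and (A.3), the length of the curve is at most

$$
\int_{0.3}^\infty\frac{1.15\,db}{b\,(58.2b-2)}=\frac{1.15}{2}\ln\frac{17.46}{15.46}<0.072 .
$$
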